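\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\ini}{\mathrm{i}}

\begin{document}

\begin{frontmatter}

\title{Exact First Law for Dynamical Nonsingular Black Holes in 2D Dilaton Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first law of nonsingular black holes in 2D dilaton gravity is known as a relation between neighboring static vacuum solutions. To apply it to the absorption of matter, one must know that the black hole stays regular and returns to the static family. We prove both properties, with no smallness assumption, for minimally coupled scalar fields with an arbitrary nonnegative self-interaction. Within a broad class of dilaton potentials $W$ with bounded curvature, all admissible initial data have a future causally geodesically complete development if and only if $W\geq0$. If $W>0$ on and outside the initial apparent horizon, the exterior converges to a static vacuum black hole. In asymptotically flat models the final entropy is then fixed by asymptotic two-momenta alone, and the exact first law is $\int T_H\,\dd S=\cE-m^2/2$. Here $\cE$ and $m$ are the Killing energy and the invariant mass of the net absorbed two-momentum. The static law with $E=-c/2$ is its linearization. The proofs rest on a monotonicity formula for the redshift.
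\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Two-dimensional (2D) dilaton gravity is one of the few settings in which a black hole without a curvature singularity follows from a simple action. Such black holes were constructed in Refs.~\cite{Banks1993,Trodden1993,Ai2020}, and their evaporation has been followed numerically in Refs.~\cite{Cadoni2023,Barenboim2025}. The vacuum theory can be solved for every dilaton potential. With interacting matter it is in general no longer solvable, see Ref.~\cite{Grumiller2002} for a review.

We consider the Weyl-fixed model coupled to scalar fields $\chi=(\chi^1,\dots,\chi^N)$,
\begin{equation}
I=\frac12\int\dd^2x\sqrt{-g}\,\bigl[\varphi R+W(\varphi)\bigr]-\int\dd^2x\sqrt{-g}\,\Bigl[\frac12\nabla_a\chi\cdot\nabla^a\chi+V(\chi)\Bigr],
\label{eq:action}
\end{equation}
where $V\geq0$ is any smooth function. Without matter, the static solutions are
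\begin{equation}
\dd s^2=-A\,\dd t^2+\frac{\dd x^2}{A},\qquad \varphi=x,\qquad A=f(x)+c,\qquad f'=W .
\label{eq:static}
\end{equation}
A horizon at $x_h$ has temperature $T_H=W(x_h)/4\pi$ and Wald entropy $S=2\pi x_h$. Throughout the paper $W$ is smooth and satisfies
\begin{equation}
|W'|\leq K,\qquad W(x)>0\ \text{ for large }x,\qquad \int^\infty\frac{\dd x}{1+|f(x)|}=\infty ,
\label{eq:class}
\end{equation}
with $K$ a constant. The first condition bounds the curvature $R=-W'$, and the last excludes a timelike boundary at infinity.

Ai studied the case $W=\operatorname{sech}^2\varphi$ and left the coupling to matter as an open problem~\cite{Ai2020}. Yu and Zhong added the examples $W=\frac12\operatorname{sech}\varphi$ and $W=(1+\varphi^2)^{-1}$. Using the Iyer-Wald formalism~\cite{Iyer1994}, they showed that the family~\eqref{eq:static} obeys $\delta E=T_H\delta S$, where $E=-c/2$ equals the Casimir function~\cite{Yu2026}. Related static laws appear in Refs.~\cite{Gegenberg1995,Grumiller2007,Witten2020}, and Ref.~\cite{Borissova2026} treats general quasi-topological gravity.

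Away from equilibrium, the first law is known in perturbation theory~\cite{Gao2001,Hollands2024}. There are also exact balance laws along trapping horizons and null surfaces~\cite{Hayward1998,Ashtekar2026,Shajiee2026}, and in 2D the Casimir function obeys an exact conservation law with matter~\cite{Mann1993,Grumiller2000}. These identities hold in a given spacetime. They do not determine whether that spacetime is complete or what its final state is. In 2D such questions have been answered for the solvable CGHS model~\cite{Callan1992,Hayward1993}, while the no-hair theorems of Refs.~\cite{Lechtenfeld1992,Grumiller2004} assume staticity. Recent work on regular black holes gives curvature bounds for static sources~\cite{Bueno2026} and excludes the usual mass inflation mechanism when there is only one horizon~\cite{Lan2026}.

The closest global results concern spherical collapse in Einstein gravity. Convergence to a static black hole is known there for a massless scalar field~\cite{Christodoulou1987,Dafermos2005b}. For general matter, Dafermos proved that a trapped surface leads to an event horizon obeying a Penrose inequality~\cite{Dafermos2005}. He also noted that his argument does not show that the limiting horizon radius and mass are related as in vacuum. The 2D counterpart of that relation is what a first law between end states requires.

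In this work we solve the global problem for the model~\eqref{eq:action}, without assuming that the data are close to a static solution. We obtain three results. First, all admissible data have a future causally geodesically complete development if and only if $W\geq0$. Second, if $W>0$ on and outside the initial apparent horizon, the exterior converges to a member of the family~\eqref{eq:static}. Third, if in addition $\int^\infty W\,\dd x<\infty$, a process that transfers the net two-momentum $\Delta P$ to the black hole obeys
\begin{equation}
\int_{S_\ini}^{S_\fin}T_H\,\dd S=\cE-\frac{m^2}{2},\qquad \cE=-\xi_\ini\cdot\Delta P,\qquad m^2=-\Delta P\cdot\Delta P ,
\label{eq:main}
\end{equation}
where $\xi_\ini$ is the asymptotic value of the initial Killing vector $\partial_t$. All three results apply to the three potentials of Refs.~\cite{Ai2020,Yu2026}.

Section~\ref{sec:construction} constructs the dynamical solutions and proves their completeness. Section~\ref{sec:firstlaw} determines the final state and derives Eq.~\eqref{eq:main}. Section~\ref{sec:casimir} relates the result to the Casimir function, and Section~\ref{sec:conclusions} discusses its scope. A continuation criterion is proved in \ref{app:continuation}.

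\section{General construction of dynamical nonsingular black holes}
\label{sec:construction}

In this section we set up the initial value problem, derive the redshift formula, and use it to decide when the solutions are complete.

\subsection{Field equations and initial data}

The gravitational equations are $R=-W'$ and $\nabla_a\nabla_b\varphi=(\frac12W+T^c{}_c)g_{ab}-T_{ab}$. We use the double null gauge
\begin{equation}
\dd s^2=-2\Omega\,\dd u\,\dd v ,
\end{equation}
and call the lines of constant $u$ outgoing rays and those of constant $v$ ingoing rays. The components $T_{uu}=|\partial_u\chi|^2$, $T_{vv}=|\partial_v\chi|^2$ and $T_{uv}=\Omega V$ are nonnegative, which is the dominant energy condition. The evolution equations are
\begin{equation}
\partial_u\partial_v\varphi=T_{uv}-\frac{\Omega}{2}W,\qquad
\partial_u\partial_v\ln\Omega=-\frac{\Omega}{2}W',\qquad
\partial_u\partial_v\chi=-\frac{\Omega}{2}\frac{\partial V}{\partial\chi},
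\label{eq:wave}
\end{equation}
and they propagate the constraints
\begin{equation}
\partial_u\bigl(\Omega^{-1}\partial_u\varphi\bigr)=-\Omega^{-1}T_{uu},\qquad
\partial_v\bigl(\Omega^{-1}\partial_v\varphi\bigr)=-\Omega^{-1}T_{vv}.
\label{eq:constraints}
\end{equation}
We introduce
\begin{equation}
p=-\frac{\partial_u\varphi}{\Omega},\qquad q=2\partial_v\varphi,\qquad k=\partial_v\ln\Omega,\qquad C=\frac12\bigl[f(\varphi)-pq\bigr].
\label{eq:defs}
\end{equation}
Since $pq=(\nabla\varphi)^2$, the scalar $C$ is the Casimir function~\cite{Grumiller2002}. For the solution~\eqref{eq:static}, with $v=t+\int\dd x/A$, one has $p=1$, $q=A$, $k=W/2$ and $C=-c/2$. In general, Eqs.~\eqref{eq:wave} and~\eqref{eq:constraints} give
\begin{align}
\partial_up&=\frac{T_{uu}}{\Omega}, &
\partial_vp&=\frac W2-kp-\frac{T_{uv}}{\Omega},\label{eq:p}\\
\partial_uq&=2T_{uv}-\Omega W, &
\partial_v\Bigl(\frac q\Omega\Bigr)&=-\frac{2T_{vv}}{\Omega},\label{eq:q}\\
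\partial_uC&=-\frac{q\,T_{uu}}{2\Omega}-p\,T_{uv}, &
\partial_vC&=\frac{q\,T_{uv}}{2\Omega}+p\,T_{vv},\label{eq:C}
\end{align}
together with the conservation law
\begin{equation}
\partial_uT_{vv}+\partial_vT_{uv}=k\,T_{uv}.
\label{eq:conservation}
\end{equation}

Smooth data satisfying the constraints are given on a spacelike line $\Sigma$ with proper length $\sigma\in\mathbb R$. We set $v=-u=\sigma$ on $\Sigma$, so that $\Omega=1/2$ there. The maximal future development $\cD$ is the largest relatively open subset of $\{u+v\geq0\}$ that contains the causal past of each of its points, down to $\Sigma$, and carries a smooth solution.

Let $n$ and $e$ be the future unit normal and the unit tangent of $\Sigma$. The initial values of $p$ and $q$ are $p_0=(e-n)^a\nabla_a\varphi$ and $q_0=(e+n)^a\nabla_a\varphi$. We use two conditions.
\begin{itemize}
\item[(D1)] $p_0>0$ for $\sigma>0$.
\item[(D2)] As $\sigma\to\infty$, we have $\varphi\to\infty$, $C$ stays bounded, $p_0q_0$ stays above a positive constant, and $\int^\infty\dd\sigma/p_0=\infty$.
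\end{itemize}
We call the data \emph{admissible} if they satisfy (D1), (D2) and the mirror images of these conditions under $\sigma\to-\sigma$, $u\leftrightarrow v$. Condition (D1) is the usual absence of antitrapped points~\cite{Dafermos2005,Dafermos2014}. Condition (D2) says that the end is an exterior region of finite energy and infinite optical length. Neither is a smallness condition.

\subsection{Redshift formula}

Let $b$ be a point with $p_b>0$. On the ingoing ray to the future of $b$, Eq.~\eqref{eq:p} gives $p\geq p_b$, so $\varphi$ decreases. There we define
\begin{equation}
j=k-\frac{W(\varphi)}{2p}.
\end{equation}
In $\partial_uj$ the terms containing $W'$ cancel, because $\partial_uk=-\Omega W'/2$ and $\partial_u\varphi=-\Omega p$. Using also the second equation in~\eqref{eq:p}, we find
\begin{equation}
\partial_uj=\frac{W}{2p^2}\,\partial_up,\qquad
\partial_v\ln p=-j-\frac{T_{uv}}{\Omega p}.
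\label{eq:j}
\end{equation}
Integration from $b$ gives the redshift formula
\begin{equation}
k=j_b+\frac{W}{2p}+\frac12\int_{u_b}^{u}W\,\frac{\partial_up}{p^2}\,\dd u' .
\label{eq:redshift}
\end{equation}
The weights multiplying $W/2$ are nonnegative and add up to $1/p_b$. Hence, however much matter crosses the ray,
\begin{equation}
|k-j_b|\leq\frac{1}{2p_b}\max_{[\varphi,\varphi_b]}|W| .
\label{eq:R1}
\end{equation}
If $W\geq0$ along the segment, we also have
\begin{equation}
k\geq j\geq j_b,\qquad \partial_v\ln p\leq-j .
\label{eq:R2}
\end{equation}

These relations hold for any choice of null coordinates, and one choice makes $j$ vanish on $\Sigma$. Put $\mu_+=2(T_{uu}+T_{uv})\geq0$ and $\mu_-=2(T_{vv}+T_{uv})\geq0$ on $\Sigma$. Equations~\eqref{eq:p} and~\eqref{eq:C} give, for $\sigma>0$,
\begin{equation}
\frac{\dd p_0}{\dd\sigma}=-jp_0-\mu_+,\qquad
2\frac{\dd C}{\dd\sigma}=q_0\mu_++p_0\mu_- .
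\label{eq:slice}
\end{equation}
By (D1) and (D2), $C$ is nondecreasing for large $\sigma$ and has a limit $C_\infty<f(\infty)/2$, where $f(\infty)$ may be infinite. Moreover, $\mu_+/p_0\leq2(p_0q_0)^{-1}\dd C/\dd\sigma$ is integrable at infinity. For a constant $p_\infty>0$ we can therefore define a new advanced time on $v>0$ by
\begin{equation}
\frac{\dd\hat v}{\dd v}=\frac{p_\infty}{p_0(v)}\exp\int_v^\infty\frac{\mu_+}{p_0}\,\dd\sigma .
\label{eq:gauge}
\end{equation}
Under this change $\hat p=\hat v'p$ and $\hat j=(j-\hat v''/\hat v')/\hat v'$. Equation~\eqref{eq:slice} and (D2) then show that, along $\Sigma$,
\begin{equation}
\hat j=0,\qquad \hat p\geq p_\infty,\qquad\text{and}\qquad \hat p\to p_\infty,\quad \hat v\to\infty\quad\text{as }\sigma\to\infty .
\label{eq:gaugeprop}
\end{equation}
We call this the redshift gauge. For $W\geq0$, Eq.~\eqref{eq:R2} now says that $\hat k\geq0$ and that $\hat p$ never increases along outgoing rays. Monotonicity of $p$ along ingoing rays is standard in spherical collapse~\cite{Dafermos2005}, as is the use of the horizon redshift to prove decay~\cite{Dafermos2005b}. The global monotonicity in the second null direction is the additional input that controls large data here.

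\subsection{Geodesic completeness}
\label{sec:complete}

We need the following continuation criterion, which is proved in \ref{app:continuation}.
\begin{quote}
\emph{Let a future-directed causal curve in $\cD$ converge to a point $z=(u_*,v_*)$ of the plane. Assume (D1), and also its mirror image if $u_*>0$. If $\varphi$ is bounded below on the curve, then $z\in\cD$.}
\end{quote}
We now show that \emph{if $W\geq0$ and the data are admissible, every causal geodesic in $\cD$ is future complete.} Suppose that $\gamma$ is a future-inextendible causal geodesic of finite affine length. A dot denotes the affine derivative, and $B$ denotes finite constants.

Wherever $v>0$, the geodesic equation reads $\ddot{\hat v}=-\hat k\,\dot{\hat v}^2\leq0$. Thus $\hat v$ is bounded above on $\gamma$, and so is $v$ by Eq.~\eqref{eq:gaugeprop}. The mirror argument bounds $u$. Hence $\gamma$ converges to a point $z=(u_*,v_*)$, and $z\notin\cD$ because $\gamma$ is inextendible.

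Next we bound $p$ and $k$ near $z$. Let $v_a\leq v_*$ be the value of $v$ at which the outgoing ray $u=u_*$ leaves $\cD$. Every ingoing ray with $v\in[v_a,v_*]$ leaves $\cD$ at some $u\leq u_*$. By the criterion, $\varphi$ is unbounded below on such a ray, so the ray contains a point with $p>0$. The inequality persists on a short outgoing segment through that point. By compactness, finitely many of these segments meet all ingoing rays with $v\in[v_1,v_*]$, for some $v_1<v_a$. They lie in $u\leq u_1$ for some $u_1<u_*$, and $j$, $\varphi$ and $1/p$ are bounded on them. We take the base point $b$ on these segments and use $|W|\leq|W(0)|+K|\varphi|$. Equations~\eqref{eq:R1} and~\eqref{eq:R2} give
\begin{equation}
p>0,\qquad \partial_v\ln p\leq B,\qquad |k|\leq B(1+|\varphi|)\qquad\text{on }\ \cD\cap\bigl([u_1,u_*]\times[v_1,v_*]\bigr).
\end{equation}
The edge $v=v_1$ of this rectangle is a compact subset of $\cD$, so $p$ is bounded on the whole set. This set contains a final portion of $\gamma$. The mirror argument gives the same bounds for $\tilde p=-\Omega^{-1}\partial_v\varphi$ and $\tilde k=\partial_u\ln\Omega$.

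Finally, set $\alpha=\Omega\dot u\geq0$ and $\beta=\Omega\dot v\geq0$. The quantity $\eta=\Omega\dot u\dot v$ is constant, and the geodesic equations give
\begin{equation}
\dot\alpha=\eta k,\qquad \dot\beta=\eta\tilde k,\qquad \dot\varphi=-p\alpha-\tilde p\beta .
\end{equation}
Therefore $Y=1+|\varphi|+\alpha+\beta$ obeys $\dot Y\leq BY$ on a final portion of $\gamma$. Since the affine length is finite, $\varphi$ is bounded on $\gamma$. The criterion gives $z\in\cD$, which is a contradiction.

Conversely, \emph{if $W$ is negative somewhere, there are admissible data with an incomplete development.} Let $W(x_1)<0$. Since $f$ increases at large $x$, its minimum on $[x_1,\infty)$ lies strictly below both $f(x_1)$ and $f(\infty)$. By Sard's theorem we can choose a regular value $-c$ of $f$ above this minimum and below the other two numbers. Then $A=f+c$ has a largest zero $x_h$ and a next zero $x_-<x_h$, both simple. The slice $t=0$ through the bifurcation point at $x_h$ carries admissible vacuum data, by Eq.~\eqref{eq:class}. These solve the coupled model whenever $V$ has a zero. Their development lies in $x>x_-$. Since $x$ is an affine parameter on the ingoing rays, these rays leave it at finite affine distance.

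Thus, within the class~\eqref{eq:class}, the condition $W\geq0$ is necessary and sufficient for completeness to hold for all admissible data and all $V\geq0$. In that case matter cannot produce a Cauchy horizon, and $|R|\leq K$ everywhere.

\section{The first law}
\label{sec:firstlaw}

In this section we follow the exterior to late times and express its final entropy through asymptotic quantities. Only the right end of $\Sigma$ is involved. We assume (D1), (D2) and
\begin{itemize}
\item[(D3)] $q_0(0)=0$, $q_0>0$ for $\sigma>0$, and $W>0$ on $[x_0,\infty)$, where $x_0=\varphi|_{\sigma=0}$.
\end{itemize}
This places the outermost apparent horizon at $\sigma=0$. If $W>0$ everywhere, all admissible data satisfy these conditions once the origin of $\sigma$ is moved to the largest zero of $q_0$. No sign is imposed on $W$ below $x_0$, so black holes with inner horizons are also covered.

\subsection{Event horizon}

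We first locate the event horizon by adapting the argument of Ref.~\cite{Dafermos2005}. On the half-line $\sigma\geq0$ the dilaton increases, and Eq.~\eqref{eq:slice} gives $C_0\leq C\leq C_\infty$ with $C_0=f(x_0)/2$. Define $x_*\geq x_0$ by $f(x_*)=2C_\infty$. Suppose that $q\geq0$ on the ingoing segment from $\Sigma$ to a point with $v>0$. Then Eq.~\eqref{eq:C} gives $C\leq C_\infty$ at that point, that is,
\begin{equation}
pq\geq f(\varphi)-f(x_*).
\label{eq:barrier}
\end{equation}

This leads to an escape criterion. \emph{Let $y=(u_1,v_1)\in\cD$ have $u_1<0$ and $\varphi(y)>x_*$, and let $q>0$ on the ingoing segment from $\Sigma$ to $y$. Then $q>0$ on $\cD\cap\{u\leq u_1\}$.} For $v\leq v_1$ this holds because $q/\Omega$ is nonincreasing in $v$. If $q$ had a zero with $v>v_1$, we could choose one, $y'$, with no other zero in its causal past. Then $q\geq0$ in that past. The outgoing ray through $y'$ meets either the given segment or $\Sigma\cap\{v\geq v_1\}$, and $\varphi>x_*$ on both. Hence $\varphi(y')>x_*$, and Eq.~\eqref{eq:barrier} gives $q(y')>0$, a contradiction.

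The escape criterion applies to all points far out on $\Sigma$. Therefore
\begin{equation}
u_\cH=\sup\bigl\{u_1:\ q>0\text{ on }\cD\cap\{u\leq u_1\}\bigr\}
\end{equation}
is well defined, and $u_\cH\leq0$ by (D3). Let $\cR=\{u\leq u_\cH,\ u+v\geq0\}$, and let $\cH$ be its boundary ray $u=u_\cH$. On $\cR\cap\cD$ we have $q\geq0$ and hence $\varphi\geq x_0$. The continuation criterion, applied to outgoing rays, shows that $\cR\subset\cD$.

Suppose that $\varphi>x_*$ at a point $y\in\cH$. By Eq.~\eqref{eq:barrier}, $q>0$ on the ingoing segment ending at $y$. Then $q>0$ on the earlier part of $\cH$ as well, so $u_\cH<0$. The escape criterion now applies slightly beyond $y$ on the same ingoing ray, which contradicts the definition of $u_\cH$. Thus $\varphi$ is nondecreasing along $\cH$ and has a limit $x_\fin$ with
\begin{equation}
x_0\leq x_\fin\leq x_* .
\end{equation}

From now on we use the redshift gauge and drop the hats. We work in $\cR\cap\{v\geq v_0\}$, where the ray $v=v_0$ meets $\cH$, and mark values on $\cH$ by a subscript. Equations~\eqref{eq:p}, \eqref{eq:C}, \eqref{eq:R2} and~\eqref{eq:gaugeprop} give
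\begin{equation}
j\geq0,\qquad \partial_up\geq0\geq\partial_vp,\qquad \partial_uC\leq0\leq\partial_vC,\qquad p_\infty\leq p\leq p_1,\qquad C_0\leq C\leq C_\infty,
\label{eq:monotone}
\end{equation}
where $p_1=p_\cH(v_0)$. For $X>x_0$ let $w_X=\min_{[x_0,X]}W>0$. Then $k>0$ everywhere, and
\begin{equation}
k\geq\frac{w_X}{2p_1},\qquad 0\leq q\leq Q_X\equiv\frac{f(X)-2C_0}{p_\infty}\qquad\text{wherever }\varphi\leq X .
\label{eq:local}
\end{equation}

If $\varphi\leq X$ on a whole ray $u=u_1<u_\cH$, the first bound would make $\Omega$ grow exponentially in $v$ throughout $u_1\leq u\leq u_\cH$. The difference $\varphi(u_1,v)-\varphi_\cH(v)=\int_{u_1}^{u_\cH}\Omega p\,\dd u$ would then diverge, which is impossible. Hence $\varphi\to\infty$ on every outgoing ray with $u<u_\cH$. No ray with $u>u_\cH$ has this property, since $\partial_u\varphi<0$. Thus $\cH$ is the event horizon.

\subsection{Final state and entropy formula}

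We now show that the exterior converges to a static vacuum black hole. With $x=\varphi$ as a coordinate, the metric is exactly
\begin{equation}
\dd s^2=-\frac{f(x)-2C}{p^2}\,\dd v^2+\frac2p\,\dd v\,\dd x ,
\label{eq:EF}
\end{equation}
so the task is to prove that $p$ and $C$ tend to constants.

On the horizon, Eq.~\eqref{eq:monotone} shows that $p_\cH$ decreases to a limit $p_\fin\geq p_\infty$ and that $C_\cH$ increases to a limit $C_\fin$. Therefore $q_\cH=[f(\varphi_\cH)-2C_\cH]/p_\cH$ converges. Its limit is zero, because $q_\cH=2\,\dd\varphi_\cH/\dd v$ is integrable. Hence
\begin{equation}
C_\fin=\frac12f(x_\fin).
\label{eq:Cf}
\end{equation}

To move away from the horizon, let $I_X(v)$ be the part of the ingoing ray $v$ that lies in $\cR$ and has $\varphi\leq X$. The matter crossing it is measured by
\begin{equation}
D_X(v)=\int_{I_X(v)}\Bigl(\frac{T_{uu}}{\Omega}+2T_{uv}\Bigr)\dd u .
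\end{equation}
For the first term, Eqs.~\eqref{eq:p} and~\eqref{eq:j} give
\begin{equation}
\frac{w_X}{2p_1^2}\int_{I_X(v)}\frac{T_{uu}}{\Omega}\,\dd u\leq j_\cH(v)\leq-\frac{\dd\ln p_\cH}{\dd v}.
\end{equation}
For the second term we integrate Eq.~\eqref{eq:conservation} over $\cR\cap\{v_0\leq v\leq v_2\}$ and drop the nonpositive terms from the past boundary. This gives
\begin{equation}
\iint k\,T_{uv}\,\dd u\,\dd v\leq\int_\cH T_{vv}\,\dd v+\int_{v=v_2}T_{uv}\,\dd u\leq\frac{2(C_\infty-C_0)}{p_\infty},
\end{equation}
where the last step uses $p\,T_{vv}\leq\partial_vC$ and $p\,T_{uv}\leq-\partial_uC$. Letting $v_2\to\infty$ and using Eq.~\eqref{eq:local}, we obtain the decay estimate
\begin{equation}
\int_{v_0}^\infty D_X\,\dd v\leq\frac{2p_1^2}{w_X}\ln\frac{p_1}{p_\infty}+\frac{8p_1(C_\infty-C_0)}{w_X\,p_\infty}<\infty .
\label{eq:decay}
\end{equation}

Monotonicity turns this integrated estimate into uniform convergence. The function $G=p-C$ is nondecreasing in $u$ and nonincreasing in $v$, and $G_\cH$ decreases to $G_\fin=p_\fin-C_\fin$. For $X>x_\fin$ and large $v$, let $G(v,X)$ be its value at the point of the ray $v$ where $\varphi=X$. Equations~\eqref{eq:p}, \eqref{eq:C} and~\eqref{eq:local} give
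\begin{equation}
0\leq G_\cH(v)-G(v,X)\leq B_XD_X(v),\qquad B_X=1+\frac{Q_X+p_1}{2}.
\end{equation}
The outgoing ray through this point has $\dd x/\dd v=q/2$, so it stays in $x\leq X+1$ for an advanced time $\tau=2/Q_{X+1}$. For all $v'\in[v,v+\tau]$ we therefore have
\begin{equation}
G(v,X)\geq G(v',X+1)\geq G_\fin-B_{X+1}D_{X+1}(v').
\end{equation}
We average over $v'$ and use Eq.~\eqref{eq:decay}. This gives $\liminf_{v\to\infty}G(v,X)\geq G_\fin$, and hence $G_\cH(v)-G(v,X)\to0$. This difference is the sum of the oscillations of $p$ and $C$ on $I_X(v)$, and by Eqs.~\eqref{eq:p} and~\eqref{eq:C} these oscillations control $D_X$. Consequently, for every $X$,
\begin{equation}
p\to p_\fin\ \text{ and }\ C\to C_\fin\ \text{ uniformly on }I_X(v),\qquad D_X(v)\to0\qquad(v\to\infty).
\label{eq:final}
\end{equation}

The surface gravity converges as well. By Eq.~\eqref{eq:j}, $j_\cH$ is the integral of $W\partial_up/2p^2$ from $\Sigma$ to $\cH$. We split the integral at $\varphi=X>x_*$. On the outer part we use $q\,\partial_up\leq-2\partial_uC$ and Eq.~\eqref{eq:barrier}, with the result
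\begin{equation}
j_\cH(v)\leq\frac{D_X(v)}{2p_\infty^2}\max_{[x_0,X]}W+\frac{C_\infty-C_0}{p_\infty}\,\sup_{x\geq X}\frac{W(x)}{f(x)-f(x_*)} .
\end{equation}
The supremum tends to zero as $X\to\infty$, because $|(W^2)'|\leq2Kf'$ on $[x_0,\infty)$. Indeed, this inequality gives $W^2=O(f)$ if $f$ is unbounded. If $f$ is bounded, it shows that $W$ has a limit, which must vanish. Taking $v\to\infty$ and then $X\to\infty$, we find $j_\cH\to0$, and so $p_\cH k_\cH\to W(x_\fin)/2$.

Thus, \emph{for all data satisfying (D1)--(D3), the metric~\eqref{eq:EF} converges, uniformly on bounded ranges of $x$ up to the horizon, to the static black hole~\eqref{eq:static} with $c_\fin=-f(x_\fin)$.} The advanced Killing time of the limit is $v/p_\fin$. The horizon entropy $2\pi\varphi_\cH$ is nondecreasing and tends to
\begin{equation}
S_\fin=2\pi x_\fin ,
\end{equation}
while the surface gravity with respect to $v/p_\fin$ tends to $2\pi T_H(S_\fin)$.

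\subsection{Energy formula}

We next relate $S_\fin$ to quantities at infinity. The Kodama vector~\cite{Kodama1980}
\begin{equation}
\xi=p\,\partial_v+\frac{q}{2\Omega}\,\partial_u
\end{equation}
reduces to $\partial_t$ on the static solutions and satisfies $T_{ab}\xi^a(\partial_u)^b=-\partial_uC$. The Kodama energy of the matter that crosses an ingoing ray outside $\cH$ therefore tends to $E_{\rm out}=C_\infty-C_\fin$ as $v\to\infty$. By Eq.~\eqref{eq:final}, none of this energy remains at bounded $x$. Equation~\eqref{eq:Cf} becomes
\begin{equation}
\frac12f\Bigl(\frac{S_\fin}{2\pi}\Bigr)=C_\infty-E_{\rm out}.
\label{eq:general}
\end{equation}
For any two solutions satisfying (D1)--(D3), the integral $\int T_H\,\dd S$ between their final entropies is thus the difference of their values of $C_\infty-E_{\rm out}$.

The energy $E_{\rm out}$ is not an ordinary Minkowski energy, since the escaping matter changes $\xi$ even where the metric is flat. To remove this dependence we now specialize to asymptotically flat data, by which we mean
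\begin{equation}
F(x)\equiv\int_x^\infty W\,\dd\tilde x<\infty,\qquad p_0\to p_\infty>0,\quad q_0\to q_\infty>0\quad\text{as }\sigma\to\infty .
\label{eq:AF}
\end{equation}
These conditions imply (D2). We use this value of $p_\infty$ in Eq.~\eqref{eq:gauge}, so that the gauge factor tends to one.

The null vectors $\ell=2\partial_v$ and $\underline\ell=\Omega^{-1}\partial_u$ are parallel along ingoing rays, and on $\Sigma$ they approach $n+e$ and $n-e$. They therefore carry the inertial frame of spatial infinity along late ingoing rays. We write a vector as $Z=\frac12(Z^+\ell+Z^-\underline\ell)\equiv(Z^+,Z^-)$, so that $Z\cdot Z=-Z^+Z^-$ and $\xi=(p,q)$. We define the total two-momentum by
\begin{equation}
P_{\rm tot}=-(p_\infty,q_\infty).
\end{equation}
Its relation to the Noether charge is explained in Sec.~\ref{sec:casimir}. The two-momentum of the matter outside the horizon at advanced time $v$ has components
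\begin{equation}
\Pi^+(v)=\int\frac{T_{uu}}{\Omega}\,\dd u,\qquad \Pi^-(v)=2\int T_{uv}\,\dd u ,
\end{equation}
where the integrals run from $\Sigma$ to $\cH$. In flat spacetime these are the usual energy plus and minus the momentum, and they do not involve the dilaton.

Integrating the $u$ equations in~\eqref{eq:p} and~\eqref{eq:q}, with $\dd x=-\Omega p\,\dd u$, gives
\begin{equation}
\Pi^+=p_\cH-p|_\Sigma,\qquad
\Pi^-=q_\cH-q|_\Sigma+\int_{\varphi_\cH}^{\varphi|_\Sigma}\frac{W(x)}{p}\,\dd x .
\end{equation}
The last integrand is bounded by the integrable function $W/p_\infty$, and by Eq.~\eqref{eq:final} it tends to $W/p_\fin$ at each $x>x_\fin$. By dominated convergence, $\Pi(v)$ has the limit
\begin{equation}
\Pi_{\rm out}=\Bigl(p_\fin-p_\infty,\ \frac{F(x_\fin)}{p_\fin}-q_\infty\Bigr).
\end{equation}
Since $D_X\to0$ for every $X$, this is the two-momentum carried to infinity. The remainder $P_\fin=P_{\rm tot}-\Pi_{\rm out}$ belongs to the black hole. It equals $-\xi_\fin$, where $\xi_\fin=(p_\fin,F(x_\fin)/p_\fin)$ is the asymptotic value of the final Killing vector. The unknown $p_\fin$ cancels in its norm. Hence \emph{all data satisfying (D1), (D3) and Eq.~\eqref{eq:AF} obey}
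\begin{equation}
F\Bigl(\frac{S_\fin}{2\pi}\Bigr)=-\bigl(P_{\rm tot}-\Pi_{\rm out}\bigr)\cdot\bigl(P_{\rm tot}-\Pi_{\rm out}\bigr).
\label{eq:massshell}
\end{equation}
Since $F$ is strictly decreasing on $[x_0,\infty)$, this determines the final entropy.

\subsection{Finite first law and checks}

Consider two end states with two-momenta $P_\ini=-\xi_\ini$ and $P_\fin=P_\ini+\Delta P$. Since $T_H\,\dd S=\frac12W\,\dd x_h=-\frac12\dd F$, Eq.~\eqref{eq:massshell} gives
\begin{equation}
\int_{S_\ini}^{S_\fin}T_H\,\dd S=\frac12\bigl(P_\fin\cdot P_\fin-P_\ini\cdot P_\ini\bigr)=-\xi_\ini\cdot\Delta P+\frac12\Delta P\cdot\Delta P=\cE-\frac{m^2}{2},
\label{eq:firstlaw}
\end{equation}
which is Eq.~\eqref{eq:main}. The integral runs along the static family, although the actual evolution need not stay near that family.

The two states may be the final states of two different solutions, with their asymptotic frames identified. They may also be the two ends of one process. For the latter, take data satisfying (D1), (D3) and Eq.~\eqref{eq:AF} with $p_0(0)=0$, as on a slice through a bifurcation point. Time reversal exchanges $p_0$ and $q_0$ and preserves all these conditions. The solution therefore also approaches a static black hole in the far past. That black hole obeys Eq.~\eqref{eq:massshell} with $\Pi_{\rm out}$ replaced by the incoming two-momentum $\Pi_{\rm in}$, which is defined by the time-reversed construction. Since $P_{\rm tot}$ is common to both ends,
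\begin{equation}
\Delta P=\Pi_{\rm in}-\Pi_{\rm out}.
\end{equation}
This is a net transfer, and $m^2$ stands for $-\Delta P\cdot\Delta P$ whatever its sign.

In terms of the integration constant, Eq.~\eqref{eq:firstlaw} reads
\begin{equation}
c_\fin=c_\ini-2\cE+m^2 .
\label{eq:cjump}
\end{equation}
For Ai's black hole, for example, $\tanh(S_\fin/2\pi)-\tanh(S_\ini/2\pi)=2\cE-m^2$. For the two potentials added in Ref.~\cite{Yu2026}, $\tanh x$ is replaced by $\arctan e^x$ and by $\arctan x$.

Three special cases provide checks. To first order in $\Delta P$ we recover $\delta(-c/2)=T_H\delta S=\cE$, the law of Ref.~\cite{Yu2026}. For a purely ingoing massless pulse, the exact solution has $p=1$ and $\dd C/\dd v=T_{vv}(v)$, in agreement with Eq.~\eqref{eq:cjump} for $m=0$. Finally, consider a point particle with mass $m$ and velocity $U$. By Eqs.~\eqref{eq:p} and~\eqref{eq:q}, $\xi$ jumps by $-mU$ when its worldline is crossed outward, so $A=-\xi\cdot\xi$ jumps by $-2\cE+m^2$. This is the familiar thin-shell matching condition~\cite{Israel1966,MannRoss1992}.

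Thus extended, self-interacting matter obeys the same algebraic law as a single particle, regardless of how much of it is scattered back. Neither $V$ nor any other detail of the evolution enters.

\section{Casimir function and the two-momentum}
\label{sec:casimir}

The Noether charge of the model is $\mathbf Q_\zeta=-\frac12\varphi\,\epsilon_{ab}\nabla^a\zeta^b-\epsilon_{ab}\zeta^a\nabla^b\varphi$~\cite{Yu2026}. For a translation $\zeta$ of a fixed flat metric, both the first term and the gravitational symplectic potential vanish. The remaining charge is $\zeta\cdot\xi$, which equals $-\zeta\cdot P_{\rm tot}$ at infinity. This motivates the definition of $P_{\rm tot}$, although the derivation above does not depend on it. The relation between the dilaton gradient and matter momentum is well known in flat JT gravity~\cite{Dubovsky2017}.

From Eqs.~\eqref{eq:defs}, \eqref{eq:Cf} and~\eqref{eq:massshell},
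\begin{equation}
C_\infty=\frac12\bigl[f(\infty)+P_{\rm tot}\cdot P_{\rm tot}\bigr],\qquad
C_\fin=-\frac{c_\fin}{2}=\frac12\bigl[f(\infty)+P_\fin\cdot P_\fin\bigr].
\end{equation}
Up to a constant, the Casimir function is therefore the quadratic Casimir invariant of the asymptotic Poincar\'e group. The additive quantity is the two-momentum, and this is the origin of the term $-m^2/2$ in the first law.

In its rest frame the black hole has energy $M=-\sqrt{F(x_h)}$. This is the quasilocal energy of Ref.~\cite{Grumiller2007} without the reference term, and it obeys $\dd M=T_H\,\dd S/\sqrt{F(x_h)}$. The rest frame changes during the process, since $\xi_\fin=\xi_\ini-\Delta P$. If $\Delta P$ has energy $\Delta P^0$ and momentum $\Delta P^1$ in the initial rest frame, Eq.~\eqref{eq:firstlaw} is equivalent to
\begin{equation}
M_\fin^2=\bigl(M_\ini+\Delta P^0\bigr)^2-\bigl(\Delta P^1\bigr)^2 .
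\end{equation}
The exact first law is thus the mass-shell condition of a recoiling black hole.

\section{Conclusions}
\label{sec:conclusions}

We have extended the first law of nonsingular 2D black holes from static variations to fully dynamical processes. In the class~\eqref{eq:class}, future completeness for all admissible data is equivalent to $W\geq0$. If $W$ is positive on and outside the initial apparent horizon, the exterior relaxes to the static vacuum family. In asymptotically flat models the two ends of a process are related by
\begin{equation}
\int_{S_\ini}^{S_\fin}T_H\,\dd S=\cE-\frac{m^2}{2}.
\end{equation}

Apart from local existence, the scalar field equation entered only through Eq.~\eqref{eq:conservation} and the continuation criterion. The results therefore hold for any well-posed matter model that does not couple to the dilaton, obeys the dominant energy condition, and satisfies that criterion. The positivity of $W$ in the exterior has a direct meaning. At a zero of $W$ the static observer is in free fall, so a particle could remain there forever.

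Our analysis is classical. It gives the integrated estimate~\eqref{eq:decay} but no pointwise decay rate, and it does not treat timelike boundaries. It also leaves open dilaton-coupled matter, which arises in spherical reduction and adds a source term to Eq.~\eqref{eq:j}. Controlling that term would be the next step toward nonsingular black holes in higher dimensions.

\appendix
\section{Continuation criterion}
\label{app:continuation}

Here we prove the criterion stated in Sec.~\ref{sec:complete}, using the original coordinates with $v=-u=\sigma$ on $\Sigma$. Every point of
\begin{equation}
\Delta=\{u<u_*,\ v<v_*,\ u+v\geq0\}
\end{equation}
lies in the causal past of a point of the curve, so $\Delta\subset\cD$. We show that $\varphi$, $\ln\Omega$ and $\chi$ are bounded on $\Delta$.

By Eq.~\eqref{eq:constraints}, $\varphi$ is a concave function of the affine parameter on every null ray. Its minimum on a null segment is therefore attained at an endpoint. Let $(u,v)\in\Delta$, and let $(u',v')$ be a point of the curve in its future. We apply this observation to the outgoing segment from $\Sigma$ to $(u,v')$, and then to the ingoing segment from $\Sigma$ to $(u',v')$. This gives
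\begin{equation}
\varphi(u,v)\geq\min\Bigl\{\varphi(u',v'),\ \min_{-u_*\leq\sigma\leq v_*}\varphi|_\Sigma\Bigr\},
\end{equation}
so $\varphi$ is bounded below on $\Delta$.

Choose $\varepsilon>0$ with $(\varepsilon,\varepsilon)\in\cD$. All fields are bounded on the compact triangle $\Delta_0=\{u\leq\varepsilon,\ v\leq\varepsilon,\ u+v\geq0\}$. On $\Delta\cap\{v\geq\varepsilon\}$, condition (D1) makes $\varphi$ decrease along ingoing rays, so $\varphi$ is also bounded above. Equation~\eqref{eq:R1}, with $b\in\Sigma$, then bounds $|k|$ on this set. The set $\Delta\cap\{u\geq\varepsilon\}$ is empty unless $u_*>0$, and in that case the mirror argument bounds $\varphi$ and $|\tilde k|$ on it. Thus $\varphi$ is bounded on all of $\Delta$.

Integrating $\tilde k$ in $u$ from $\Sigma\cup\Delta_0$ bounds $\ln\Omega$ on $\Delta\cap\{v\leq\varepsilon\}$. Integrating $k$ in $v$ from $\Sigma\cup\{v=\varepsilon\}$ bounds it on the rest of $\Delta$. The equation $\partial_uk=-\Omega W'/2$ then bounds $k$ on all of $\Delta$.

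For $\lambda\geq\sup_\Delta k$, Eq.~\eqref{eq:conservation} implies
\begin{equation}
\partial_u\bigl(e^{-\lambda v}T_{vv}\bigr)+\partial_v\bigl(e^{-\lambda v}T_{uv}\bigr)\leq0 .
\end{equation}
We integrate this over the causal past of $(u,v)\in\Delta$ and use $T_{uv}\geq0$ to obtain
\begin{equation}
\int_{-u}^{v}e^{-\lambda v'}\,|\partial_v\chi(u,v')|^2\,\dd v'\leq\int_{-u_*}^{v_*}e^{-\lambda\sigma}\bigl(T_{vv}+T_{uv}\bigr)\big|_\Sigma\,\dd\sigma .
\end{equation}
By the Cauchy-Schwarz inequality, $\chi$ is bounded on $\Delta$.

Equations~\eqref{eq:wave} have the form $\partial_u\partial_v\Psi=\mathcal N(\Psi)$, with $\Psi=(\varphi,\ln\Omega,\chi)$ and $\mathcal N$ smooth. We multiply $\mathcal N$ by a smooth cutoff of compact support that equals one near the closure of the bounded set $\Psi(\Delta)$. The modified nonlinearity is globally Lipschitz, so Picard iteration gives a unique smooth solution on the whole half-plane $u+v\geq0$. By uniqueness it agrees with $\Psi$ on $\Delta$. By continuity it solves the unmodified equations on a slightly larger triangle that contains $z$. Hence $z\in\cD$.

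\begin{thebibliography}{99}

\bibitem{Banks1993} T.~Banks, M.~O'Loughlin, Nonsingular Lagrangians for two dimensional black holes, Phys. Rev. D 48 (1993) 698, arXiv:hep-th/9212136.

\bibitem{Trodden1993} M.~Trodden, V.~F.~Mukhanov, R.~H.~Brandenberger, A nonsingular two dimensional black hole, Phys. Lett. B 316 (1993) 483, arXiv:hep-th/9305111.

\bibitem{Ai2020} W.-Y.~Ai, Nonsingular black hole in two-dimensional asymptotically flat spacetime, arXiv:2006.07962.

\bibitem{Cadoni2023} M.~Cadoni, M.~Oi, A.~P.~Sanna, Evaporation and information puzzle for 2D nonsingular asymptotically flat black holes, arXiv:2303.05557.

\bibitem{Barenboim2025} J.~Barenboim, A.~V.~Frolov, G.~Kunstatter, Evaporation of regular black holes in 2D dilaton gravity, arXiv:2503.03191.

\bibitem{Grumiller2002} D.~Grumiller, W.~Kummer, D.~V.~Vassilevich, Dilaton gravity in two dimensions, Phys. Rept. 369 (2002) 327, arXiv:hep-th/0204253.

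\bibitem{Iyer1994} V.~Iyer, R.~M.~Wald, Some properties of the Noether charge and a proposal for dynamical black hole entropy, Phys. Rev. D 50 (1994) 846.

\bibitem{Yu2026} P.~Yu, Y.~Zhong, First law for nonsingular black holes in 2D dilaton gravity, arXiv:2603.21186.

\bibitem{Gegenberg1995} J.~Gegenberg, G.~Kunstatter, D.~Louis-Martinez, Observables for two-dimensional black holes, Phys. Rev. D 51 (1995) 1781.

\bibitem{Grumiller2007} D.~Grumiller, R.~McNees, Thermodynamics of black holes in two (and higher) dimensions, JHEP 04 (2007) 074.

\bibitem{Witten2020} E.~Witten, Deformations of JT gravity and phase transitions, arXiv:2006.03494.

\bibitem{Borissova2026} J.~Borissova, $g_{tt}g_{rr}=-1$ black hole thermodynamics in general quasi-topological gravity, arXiv:2604.24101.

\bibitem{Gao2001} S.~Gao, R.~M.~Wald, The ``physical process'' version of the first law and the generalized second law for charged and rotating black holes, Phys. Rev. D 64 (2001) 084020.

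\bibitem{Hollands2024} S.~Hollands, R.~M.~Wald, V.~G.~Zhang, Entropy of dynamical black holes, Phys. Rev. D 110 (2024) 024070.

\bibitem{Hayward1998} S.~A.~Hayward, Unified first law of black-hole dynamics and relativistic thermodynamics, Class. Quantum Grav. 15 (1998) 3147.

\bibitem{Ashtekar2026} A.~Ashtekar, D.~E.~Paraizo, J.~Shu, Thermodynamics of dynamical black holes beyond perturbation theory, arXiv:2604.00170.

\bibitem{Shajiee2026} V.~R.~Shajiee, M.~M.~Sheikh-Jabbari, V.~Taghiloo, Dynamical entropy is a Noether charge, arXiv:2607.14289.

\bibitem{Mann1993} R.~B.~Mann, Conservation laws and 2D black holes in dilaton gravity, Phys. Rev. D 47 (1993) 4438, arXiv:hep-th/9206044.

\bibitem{Grumiller2000} D.~Grumiller, W.~Kummer, Absolute conservation law for black holes, Phys. Rev. D 61 (2000) 064006, arXiv:gr-qc/9902074.

\bibitem{Callan1992} C.~G.~Callan, S.~B.~Giddings, J.~A.~Harvey, A.~Strominger, Evanescent black holes, Phys. Rev. D 45 (1992) R1005.

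\bibitem{Hayward1993} S.~A.~Hayward, Cosmic censorship in 2-dimensional dilaton gravity, arXiv:gr-qc/9212001.

\bibitem{Lechtenfeld1992} O.~Lechtenfeld, C.~Nappi, Dilaton gravity and no-hair theorem in two dimensions, arXiv:hep-th/9204026.

\bibitem{Grumiller2004} D.~Grumiller, D.~Mayerhofer, On static solutions in 2D dilaton gravity with scalar matter, arXiv:gr-qc/0404013.

\bibitem{Bueno2026} P.~Bueno, R.~A.~Hennigar, \'A.~J.~Murcia, A.~Vicente-Cano, Regular geometries from singular matter in quasi-topological gravity, arXiv:2603.10110.

\bibitem{Lan2026} C.~Lan, H.~Yang, M.~Khlopov, M.~Krasnov, Single-horizon regular black holes and the fate of the inner-horizon instability, arXiv:2611.04385.

\bibitem{Christodoulou1987} D.~Christodoulou, A mathematical theory of gravitational collapse, Commun. Math. Phys. 109 (1987) 613.

\bibitem{Dafermos2005b} M.~Dafermos, I.~Rodnianski, A proof of Price's law for the collapse of a self-gravitating scalar field, Invent. Math. 162 (2005) 381.

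\bibitem{Dafermos2005} M.~Dafermos, Spherically symmetric spacetimes with a trapped surface, Class. Quantum Grav. 22 (2005) 2221, arXiv:gr-qc/0403032.

\bibitem{Dafermos2014} M.~Dafermos, Black holes without spacelike singularities, Commun. Math. Phys. 332 (2014) 729.

\bibitem{Kodama1980} H.~Kodama, Conserved energy flux for the spherically symmetric system and the backreaction problem in the black hole evaporation, Prog. Theor. Phys. 63 (1980) 1217.

\bibitem{Israel1966} W.~Israel, Singular hypersurfaces and thin shells in general relativity, Nuovo Cim. B 44 (1966) 1.

\bibitem{MannRoss1992} R.~B.~Mann, S.~F.~Ross, Matching conditions and gravitational collapse in two-dimensional gravity, arXiv:hep-th/9205098.

\bibitem{Dubovsky2017} S.~Dubovsky, V.~Gorbenko, M.~Mirbabayi, Asymptotic fragility, near AdS$_2$ holography and $T\bar T$, JHEP 09 (2017) 136.

\end{thebibliography}

\end{document}
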